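# Minimax Adaptive Regression in Besov Spaces at Every Noise Level via Online Weighted Medians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider regression over a Besov ball with an arbitrary unknown design and noise of bounded conditional variance. For the $L^r$ loss, $1\le r<\infty$, we determine the minimax high-probability error up to constants, jointly in the sample size, the radius, the noise level $\sigma\ge0$ and the confidence level. Two critical values of $r$ are left with a logarithmic gap. The upper bound comes from a polynomial-time online algorithm that predicts with a smoothed weighted median. Adapting to an unknown noise level adds only $\log\log T$ to $\log(1/\delta)$. This strengthens the main theorem of Liautaud, Gaillard and Wintenberger (2026) and gives the $L^r$ and noiseless rates they ask about. For design densities bounded below, a second estimator adaptively attains the noise-level-aware rates of DeVore et al. (2025), including the optimal recovery rate at $\sigma=0$.

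## 1 Introduction

Let $(X_t,Y_t)_{t\le T}$ be i.i.d. pairs with
$$Y_t=f(X_t)+\varepsilon_t,$$
where $X_t$ has an unknown law $P$ on $[0,1]^d$ and $f$ lies in a Besov space $\mathcal B^s_{pq}$ with $s>d/p$. Liautaud, Gaillard and Wintenberger (2026, Theorem 3), henceforth LGW, use online learning to obtain an adaptive estimator with the guarantee
$$\|\hat f-f\|_{L^2(P)}^2=O\Big(\|f\|_{\mathcal B}^{\frac{2d}{2s+d}}\big(\tfrac{\sigma^2}{T}\big)^{\frac{2s}{2s+d}}+B^2\,\tfrac{\log^2T\,\log(1/\delta)}{T}\Big)\tag{1}$$
with probability $1-4\delta$. Their noise is sub-exponential. Their algorithm needs a bound $B\ge\|f\|_{\mathcal B}$ and positive lower bounds on $\sigma$ and on $s-d/p$. They leave open the other $L^r$ losses and the case $\sigma=0$.

We find the minimax error in this wider range, assuming only finite variance. With $\bar r=r\vee2$, set
$$\rho_T(B,\sigma)=B^{\frac d{2s+d}}\Big(\frac{\sigma^2}T\Big)^{\frac s{2s+d}}+BT^{-\frac sd},\qquad \Delta_r(B,\sigma,x)=B^{1-\frac2{\bar r}}(\sigma^2x)^{\frac1{\bar r}}+Bx^{\frac1r}.$$
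Call $r$ *critical* if $r\in\{d/s,\,2+d/s\}$. For every other $r\in[1,\infty)$, the smallest $L^r(P)$ error that can be guaranteed with probability $1-\delta$, over all designs and all $\|f\|_{\mathcal B}\le B$, is of order
$$\min\Big\{B,\ \rho_T(B,\sigma)+\Delta_r\Big(B,\sigma,\frac{\log(1/\delta)}T\Big)\Big\}.\tag{2}$$
Thus the exponent of $1/T$ is $\min\{\frac s{2s+d},\frac1r\}$ for fixed $\sigma>0$, and $\min\{\frac sd,\frac1r\}$ for $\sigma=0$.

Our analysis does not pass through the regret for the square loss. For each dyadic accuracy $h$, we bound how often an online learner misses $f$ by more than $4h$. This controls the whole distribution of the error, and hence all of its moments.

**Notations.** We write $\|\cdot\|_r$ for the norm of $L^r(P)$, $\|\cdot\|_\infty$ for the supremum on $[0,1]^d$, and $\operatorname{clip}(x,c)$ for the projection of $x$ onto $[-c,c]$. Throughout, $T\ge4$, $0<\delta\le1/8$ and $L=\log(1/\delta)$. Constants $C,c$ and those in $\lesssim$ may depend on $d,s,p,r$ and on the wavelet basis and its regularity $S$. They never depend on $T,\delta,\sigma,f,P$ or on the radii $M,B$.

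**Contributions and outline of the paper.** Section 2 presents the online algorithm, its conversion to a batch estimator, and a selection rule. These results apply to arbitrary finite families of experts. Section 3 proves (2) and its adaptive version, which improves (1), and then gives faster low-noise rates for regular designs. All proofs are in the appendix.

### 1.1 Related work

**Noise-level-aware rates.** The classical Besov rates at a fixed noise level are due to Donoho and Johnstone (1998). DeVore et al. (2025) obtain the sharp dependence on $\sigma\ge0$ for $r<p(1+2s/d)$. Their algorithm samples on a grid, assumes sub-Gaussian noise, and is tuned with $s,p,r,\sigma$. Noiseless recovery from random points is studied by Kohler and Krzyżak (2013) for Hölder classes and by Krieg, Novak and Sonnleitner (2022) for Sobolev classes.

**Arbitrary designs and heavy tails.** Györfi et al. (2002) develop the distribution-free $L^2$ theory. Finite-variance noise is treated by Lugosi and Mendelson (2020) and, for linear classes under arbitrary designs, by Mourtada, Vaškevičius and Zhivotovskiy (2021). Li and Neykov (2026) characterize the expected squared $L^2$ risk over star-shaped classes, also under contamination. They take the class, a variance bound and the design norm (up to equivalence) as known. We know of no earlier result that gives (2).

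**Borrowed techniques.** Choosing the prediction so that the total weight cannot grow is the principle of defensive forecasting (Vovk, Takemura and Shafer, 2005). Our update has the product form of Cesa-Bianchi, Mansour and Stoltz (2007), with a truncation in the spirit of Catoni (2012). The use of a weighted median recalls Horstein (1963). The prior rests on the tree approximation and coding of Birman and Solomyak (1967) and Cohen et al. (2001), and is computed as in Willems, Shtarkov and Tjalkens (1995). The selection rule combines the $L^r$ norming functionals of Goldenshluger (2009) with a median-of-means tournament.

## 2 High-probability error counts under finite-variance noise

**Assumption 1 (Finite variance).** Almost surely, $\mathbb E[\varepsilon_t\mid X_t]=0$ and $\mathbb E[\varepsilon_t^2\mid X_t]\le\sigma^2$, where $\sigma\ge0$.

This assumption is in force throughout. In this section $f$ is any measurable function with $\|f\|_\infty\le M$, and there are $n\ge2$ observations. Let
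$$J=\lceil\log_2n\rceil,\qquad h_j=M2^{-j},\qquad \mathcal H=\{h_1,\dots,h_J\}.$$
For each $h\in\mathcal H$, take a finite family $\mathcal G_h$ of measurable functions, with positive weights $\pi_h$ of total mass at most one. The code length of $f$ at accuracy $h$ is
$$K(h)=\min\{\log(1/\pi_h(g)):\ g\in\mathcal G_h,\ \|g-f\|_\infty\le h\},\qquad\min\emptyset=\infty.$$

### 2.1 Algorithm: Online Weighted Medians

Given $\tau\ge0$, define
$$w_h(y)=\operatorname{sign}(y)\min\{1,(|y|/h-2)_+\},\qquad\eta_h=\frac h{4(h\vee\tau)^2},\qquad\gamma_h=\frac{h^2}{(h\vee\tau)^2}.$$

> **Algorithm 1** (inputs $M,\tau$). For each $h\in\mathcal H$, set $W_1=\pi_h$. For $t=1,\dots,n$:
>
> 1. Let $\hat f_{h,t}(x)$ be the smallest zero of $y\mapsto\sum_gW_t(g)\,w_h(y-g(x))$.
> 2. With $\hat y=\hat f_{h,t}(X_t)$, update
> $$W_{t+1}(g)=W_t(g)\Big[1+w_h\big(\hat y-g(X_t)\big)\operatorname{clip}\big(\eta_h(\hat y-Y_t),\tfrac12\big)\Big].$$
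>
> **Output.** Let $\bar f_h$ be a pointwise median of $\hat f_{h,1},\dots,\hat f_{h,n}$. Put $F_0=0$ and $F_j=F_{j-1}+\operatorname{clip}(\bar f_{h_j}-F_{j-1},12h_j)$. Return $\bar F_{M,\tau}=\operatorname{clip}(F_J,M)$.

The map in step 1 is continuous and nondecreasing, negative near $-\infty$ and positive near $+\infty$. It therefore has a smallest zero.

**First result: error counts with a known noise bound.**

**Theorem 1.** *Let $\tau\ge\sigma$. Let $\mathcal A$ be a singleton of $\mathcal H$ or a subset of $\{h\in\mathcal H:h\le\tau\}$. With probability at least $1-\delta$,*
$$\sum_{h\in\mathcal A}\gamma_h\sum_{t=1}^nP\big(|\hat f_{h,t}-f|>4h\big)\le16\sum_{h\in\mathcal A}K(h)+64e^6L.$$

All accuracies below the noise level share a single confidence term. A union bound over them would lose a logarithm at $r=2$.

**Corollary 1 (Online-to-batch).** *Let $\tau\ge\sigma$ and $M/n\le u\le M$. Put $\Lambda(h)=h^r+\tau^2(h^{r-2}\vee u^{r-2})$. With probability at least $1-\delta$, for all $r\in[1,\infty)$,*
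$$\|\bar F_{M,\tau}-f\|_r^r\le C_r\Big(u^r+\frac1n\sum_{h\in\mathcal H,\,h\ge u}\Lambda(h)K(h)+\Lambda(M)\frac Ln\Big).$$

### 2.2 Adaptive selection strategy

Let $g_1,\dots,g_N$ be fixed functions bounded by $M$. Form $b$ disjoint blocks of $\lfloor n/b\rfloor$ observations each. On a block $A$, write $P_A$ for the empirical mean and $\|\cdot\|_A$ for the empirical $L^r$ norm. For $v=g_k-g_l$, let $\Gamma_A(k,l)$ be the projection onto $[0,\|v\|_A]$ of
$$\|v\|_A^{1-r}\,P_A\big[|v|^{r-1}\operatorname{sign}(v)\,(g_k-Y)\big],$$
with $\Gamma_A(k,l)=0$ if $\|v\|_A=0$. Select
$$\hat k\in\arg\min_k\ \max_l\ \operatorname{median}_A\Gamma_A(k,l).\tag{3}$$
If $b>n$, select any index.

**Second result: selection without knowledge of the noise level.**

**Theorem 2.** *Let $b$ be the smallest odd integer with $b\ge8\log(N/\delta)$. With probability at least $1-\delta$,*
$$\|g_{\hat k}-f\|_r\lesssim\min_k\|g_k-f\|_r+\Delta_r\big(M,\sigma,\log(N/\delta)/n\big).$$
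*If $\mathbb E[e^{|\varepsilon_t|/\nu}\mid X_t]\le2$, the same bound holds for $b=1$, with $\nu$ in place of $\sigma$.*

## 3 Minimax regression over Besov spaces

### 3.1 Besov functions and local polynomials

Fix an integer $S\ge1$ and a compactly supported orthonormal wavelet basis of class $C^S$ on $\mathbb R^d$. Let $1\le p,q\le\infty$ and $d/p<s<S$. The expansion $\sum_k\alpha_k\phi_k+\sum_{j\ge0,k}\beta_{j,k}\psi_{j,k}$ has Besov norm
$$\|\alpha\|_{\ell^p}+\big\|\big(2^{j(s+d/2-d/p)}\|\beta_j\|_{\ell^p}\big)_j\big\|_{\ell^q}.$$
For $f$ on $[0,1]^d$, let $\|f\|_{\mathcal B}$ be the larger of $\|f\|_\infty$ and the infimum of this quantity over extensions of $f$. Since $s>d/p$, including $\|f\|_\infty$ gives an equivalent norm.

Let $\mathcal D_j$ be the partition of $[0,1]^d$ into dyadic cubes of side $2^{-j}$, and let $I'$ denote the parent of a cube $I$. Let $\mathcal P$ be the space of polynomials of degree less than $S$, and let $D=\dim\mathcal P$. For $Q\in\mathcal P$, let $|Q|_I$ be the $\ell^1$ norm of its coefficients in the local coordinates that map $I$ to the unit cube. Then
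$$\sup_I|Q|\le|Q|_I\le C_S\sup_I|Q|.$$
Let $Q_I^*\in\mathcal P$ be a best uniform approximation of $f$ on $I$, with error $e_I$. For arrays indexed by $\mathcal D_j$ we use the normalized norms
$$\|e\|_{p,j}=\Big(2^{-jd}\sum_{I\in\mathcal D_j}|e_I|^p\Big)^{1/p},$$
with $|\cdot|_I$ in place of $|\cdot|$ for polynomial entries. Our upper bounds use smoothness only through the following estimate, proved in Lemma 1:
$$\|e\|_{p,j}\lesssim\|f\|_{\mathcal B}\,2^{-js}.\tag{4}$$

### 3.2 Algorithm: Adaptive Regression with a Tree Prior

**Experts.** Let $[Q]_I$ be obtained by rounding the local coefficients of $Q$ to $(h/D)\mathbb Z$, so that $|Q-[Q]_I|_I\le h/2$. An element of $\mathcal G_h$ is a tree of dyadic cubes of depth at most $n$, rooted at $[0,1]^d$, in which each node has all of its children or none. Each node carries a label $Q_I=[Q_I]_I$ with $|Q_I|_I\le(2C_S+1)M$. The associated function equals $Q_I$ on each leaf $I$.

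Let $z_I\in\mathbb Z^D$ be the local coefficient vector of $(D/h)(Q_I-[Q_{I'}]_I)$, with $Q_{I'}=0$ at the root. Let $\omega$ be the probability on $\mathbb Z^D$ proportional to $(1+|z|_1)^{-D-1}$. We set
$$\pi_h=\prod_{I\text{ in the tree}}\tfrac12\,\omega(z_I).$$
These are probabilities of distinct outcomes of a branching process, so they sum to at most one. They do not depend on $s,p,q$.

> **Algorithm 2** (inputs $M,r,\delta$). On the first $n=\lfloor T/2\rfloor$ observations, compute $\bar F_{M',\tau}$ for $M'=M2^{-i}$ with $0\le i\le J$, and $\tau=M'2^k$ with $|k|\le J$. Add the zero function to this list. Return the function $\hat f$ selected by (3) on the next $n$ observations, at confidence level $\delta/2$.

**Computational complexity.** Each update multiplies the weight of a tree by a factor that depends only on the label of the leaf containing $X_t$. Hence $W_t$ factorizes over the tree, and the sum-product recursion gives the law of $g(x)$ under $W_t$. There are $O(n^D)$ labels per cube, and $O(n^2)$ cubes contain data. The contribution of a subtree without data depends only on its depth and root label. Step 1 then solves a piecewise linear equation. For fixed $d$ and $S$, evaluating $\hat f(x)$ therefore takes polynomially many real operations.

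**Third result: high-probability risk bounds at every noise level.**

**Theorem 3.** *Let $P$ be arbitrary, $\sigma\ge0$, $d/p<s<S$ and $\|f\|_\infty\le M$. Let $B\ge M\vee\|f\|_{\mathcal B}$.*

*(a) Run Algorithm 1 with $n=T$ and $\tau\ge\sigma$. With probability at least $1-\delta$, simultaneously for all noncritical $r\in[1,\infty)$,*
$$\|\bar F_{M,\tau}-f\|_r\lesssim\rho_T(B,\tau)+\Delta_r(B,\tau,L/T).$$

*(b) For noncritical $r\in[1,\infty)$, Algorithm 2 satisfies, with probability at least $1-\delta$,*
$$\|\hat f-f\|_r\lesssim\rho_T(\|f\|_{\mathcal B},\sigma)+\Delta_r\Big(B,\sigma,\frac{L+\log\log T}T\Big).$$

*(c) If $\mathbb E[e^{|\varepsilon_t|/\nu}\mid X_t]\le2$, then Algorithm 2 with $b=1$ uses neither $\delta$ nor $\nu$. It satisfies (b) with $\sigma\vee\nu$ replacing $\sigma$ in $\Delta_r$ only.*

*For critical $r$, all three statements hold with $L+\log T$ in place of $L$.*

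For $r=2$ and $s\ne d/2$, part (b) reads
$$\|\hat f-f\|_2^2\lesssim\|f\|_{\mathcal B}^{\frac{2d}{2s+d}}\Big(\frac{\sigma^2}T\Big)^{\frac{2s}{2s+d}}+\|f\|_{\mathcal B}^2T^{-\frac{2s}d}+(\sigma^2+B^2)\frac{\log(1/\delta)+\log\log T}T.$$
Compared with (1), the product $\log^2T\,\log(1/\delta)$ becomes the sum $\log(1/\delta)+\log\log T$. Finite variance suffices, and the algorithm needs no lower bound on $\sigma$ or on $s-d/p$. Under the noise assumption of LGW, part (c) also preserves their freedom from $\delta$. The middle term is dominated by the first whenever $\sigma\ge\|f\|_{\mathcal B}T^{-s/d}$. The next theorem shows that it is needed for smaller $\sigma$.

**Fourth result: a matching lower bound.**

**Theorem 4.** *Let $B>0$, $\sigma\ge0$ and $1\le r<\infty$, and let the noise be $\mathcal N(0,\sigma^2)$, independent of the design. For every estimator $\hat f$ there are a design $P$ and a function $f$ with $\|f\|_{\mathcal B}\le B$ such that, with probability greater than $\delta$,*
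$$\|\hat f-f\|_r\ge c\min\{B,\ \rho_T(B,\sigma)+\Delta_r(B,\sigma,L/T)\}.$$

Take $M=B$ and $\tau=\sigma$ in Theorem 3(a), and note that the error never exceeds $2B$. Together with Theorem 4, this proves (2). For noncritical $r$, the adaptive estimator with $M=B$ is optimal up to constants whenever $\delta\le1/\log T$.

### 3.3 Optimal recovery rates under regular designs

By Theorem 4, no method beats $T^{-1/r}$ uniformly over designs, even without noise. Faster recovery rates therefore require an assumption on $P$.

**Assumption 2 (Regularity).** For a known $\kappa\in(0,1]$, the measure $P$ dominates $\kappa$ times Lebesgue measure on $[0,1]^d$, and $\mathbb E[|\varepsilon_t|\mid X_t]\ge\kappa\sigma$.

The noise condition holds for Gaussian noise of any variance, including zero, when $\kappa\le\sqrt{2/\pi}$. It also allows heavy tails.

**Theorem 5.** *Fix an integer $a\ge2$. There is an estimator $\tilde f$, depending only on $S,\kappa,a,\delta$, with the following property under Assumptions 1 and 2. Let $\sigma\ge0$, $d/p<s<S$, $r\ge1$ and*
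$$\frac1r\ge\frac d{p(2s+d)}+\frac1a.\tag{5}$$
*Then, with probability at least $1-\delta$,*
$$\|\tilde f-f\|_{L^r(dx)}\lesssim\|f\|_{\mathcal B}^{\frac d{2s+d}}\Big(\frac{\sigma^2L}T\Big)^{\frac s{2s+d}}+\|f\|_{\mathcal B}\Big(\frac LT\Big)^{\frac sd-(\frac1p-\frac1r)_+}.$$
*The constant may also depend on $\kappa$ and $a$.*

The choice $a=6$ covers all $r\le2$, and every $r<p(1+2s/d)$ is covered once $a$ is large enough. For fixed $\delta$, this is the rate that DeVore et al. (2025) show to be minimax for optimally placed points. Here it is attained from random points, without logarithmic loss and without knowledge of $s,p,q,r,\sigma$ or $\|f\|_{\mathcal B}$. Like theirs, the estimator thresholds multiscale polynomial details. We choose the thresholds by the discrepancy principle (Morozov, 1966), applied in $\ell^a$.

## 4 Conclusion

Counting errors at each accuracy yields the distribution-free minimax error over Besov balls, for all noncritical $L^r$ losses and all noise levels, under finite variance alone. Three questions remain. Our bounds differ by a factor of up to $(\log T)^{1/r}$ at the two critical exponents. We do not know whether the $\log\log T$ cost of adaptation is necessary. Finally, we make no claim that the dependence on $\delta$ in Theorem 5 is optimal.

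# Appendix

## A Proofs of Theorem 1 and Corollary 1

**Conservation of weight.** We may assume $K(h)<\infty$ for all $h\in\mathcal A$. Let $g_h$ attain $K(h)$. The weights remain positive, and by step 1 the update preserves their sum. Hence $W_{n+1}(g_h)\le1$.

Write $w_h(\hat f_{h,t}(X_t)-g_h(X_t))=\xi_{h,t}v_{h,t}$, with $\xi_{h,t}\in\{\pm1\}$ and $v_{h,t}\in[0,1]$. Both are determined by $X_t$ and the past. The definition of $w_h$ gives two facts:

- If $v_{h,t}>0$, then $\xi_{h,t}(\hat f_{h,t}-f)(X_t)>h$.
- If $|\hat f_{h,t}-f|(X_t)>4h$, then $v_{h,t}=1$.

Put
$$x_{h,t}=\eta_h(h-\xi_{h,t}\varepsilon_t),\qquad\zeta_{h,t}=\log\big(1+\operatorname{clip}(x_{h,t},\tfrac12)\big),\qquad Z_t=\sum_{h\in\mathcal A}v_{h,t}\zeta_{h,t}.$$
Clipping is odd and nondecreasing. By the first fact, the weight of $g_h$ is therefore multiplied at time $t$ by at least $1+v_{h,t}\operatorname{clip}(x_{h,t},\frac12)$. By concavity, the logarithm of this factor is at least $v_{h,t}\zeta_{h,t}$. Summing over $t$ and $h$ gives
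$$\sum_{t\le n}Z_t\le\sum_{h\in\mathcal A}K(h).\tag{6}$$

**Drift and deviations.** Let $\mathbb E'$ denote expectation given $X_t$ and the past. For every real $x$,
$$\log\big(1+\operatorname{clip}(x,\tfrac12)\big)\ge x-x^2.$$
This is standard on $[-\frac12,\frac12]$, and the right side decreases as $x$ moves away from that interval. Since $\mathbb E'x_{h,t}=\gamma_h/4$ and $\mathbb E'x_{h,t}^2\le\gamma_h/8$, we get $\mathbb E'\zeta_{h,t}\ge\gamma_h/8$.

Let $y_h=\eta_h((h\vee\tau)+|\varepsilon_t|)$. Then $|\zeta_{h,t}|\le\min\{1,2y_h\}$ and $\mathbb E'y_h^2\le\gamma_h/4$. For $h\le\tau$, the numbers $y_h$ are proportional to $h$. Lemma 3 therefore applies to both kinds of set $\mathcal A$. With $\lambda=e^{-6}/4$, it gives
$$\mathbb E'e^{-\lambda Z_t}\le1-\Big(\frac\lambda8-\frac{e^6\lambda^2}4\Big)\sum_{h\in\mathcal A}\gamma_hv_{h,t}=1-\frac\lambda{16}\sum_{h\in\mathcal A}\gamma_hv_{h,t}.$$
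Let $A_t=\sum_{h\in\mathcal A}\gamma_hP(|\hat f_{h,t}-f|>4h)$, which depends only on the past. Integrating over $X_t$ and using the second fact shows that $\exp\{\lambda\sum_{i\le t}(A_i/16-Z_i)\}$ is a supermartingale. By Markov's inequality, with probability at least $1-\delta$,
$$\sum_tA_t\le16\sum_tZ_t+16L/\lambda.$$
Combined with (6), this proves Theorem 1. ∎

**From error counts to risk.** Let $m_h=P(|\bar f_h-f|>4h)$. Where the median errs by more than $4h$, so do at least half of the iterates. Thus
$$m_h\le\frac2n\sum_tP(|\hat f_{h,t}-f|>4h).$$

Suppose that, at a point $x$, $|\bar f_{h_i}-f|\le4h_i$ for all $1\le i\le j$, where $j\ge0$. By induction, none of the first $j$ steps is clipped, because $4h_i+4h_{i-1}=12h_i$. Hence $|F_j-f|\le4h_j$ at $x$. The later steps move the value by at most $12h_j$ in total, so $|\bar F_{M,\tau}-f|\le16h_j$ at $x$. Considering the first accuracy $h\ge u$ that fails at $x$, if there is one, we obtain
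$$\|\bar F_{M,\tau}-f\|_r^r\le32^r\Big(u^r+\sum_{h\ge u}h^rm_h\Big).\tag{7}$$

Apply Theorem 1 to each $\{h_j\}$ at level $\delta2^{-j-1}$, and to $\{h\in\mathcal H:u\le h\le\tau\}$ at level $\delta/2$. With probability at least $1-\delta$,
$$\gamma_{h_j}m_{h_j}\lesssim\frac{K(h_j)+L+j}n\quad\text{for all }j,\qquad\sum_{u\le h\le\tau}\gamma_hm_h\lesssim\frac1n\Big(\sum_{u\le h\le\tau}K(h)+L\Big).$$
We insert these in (7) as follows.

- For $h>\tau$ we have $\gamma_h=1$, and we use the first bound.
- For $h\le\tau$ we have $h^r=\tau^2h^{r-2}\gamma_h$. If $r>2$ we use the first bound. If $r\le2$ we use $h^{r-2}\le u^{r-2}$ and the second bound.

Since $\sum_jh_j^\theta(L+j)\le C_\theta M^\theta L$ for every $\theta>0$, Corollary 1 follows. ∎

## B Proof of Theorem 2

Put $x=\log(N/\delta)/n$ and $\Delta=\Delta_r(M,\sigma,x)$. The error is at most $2M$, so the claim is trivial if $b>n$ or $x>1$. Otherwise the block size $m$ satisfies $1/m\lesssim x$.

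Before projection, the statistics for $(k,l)$ and $(l,k)$ sum to $\|g_k-g_l\|_A$. Projection onto $[0,\|g_k-g_l\|_A]$ preserves this sum:
$$\Gamma_A(k,l)+\Gamma_A(l,k)=\|g_k-g_l\|_A.\tag{8}$$

Let $*$ be an index minimizing $\|g_k-f\|_r$. Fix $l$, and put $v=g_*-g_l$, $w=|v|^{r-1}\operatorname{sign}(v)$ and $V=\|v\|_A$. Call the block $A$ *good for $l$* if

1. $\|g_*-f\|_A^r\le12\|g_*-f\|_r^r$;
2. $|P_A[w\varepsilon]|\le\sigma\sqrt{12P_A[w^2]/m}$;
3. $\|v\|_r^r\le2V^r+12(2M)^r/m$.

Each condition fails with probability at most $1/12$. For the first, use Markov's inequality. For the second, use Chebyshev's inequality given the design. For the third, use Chebyshev's inequality with $\operatorname{Var}(V^r)\le(2M)^r\|v\|_r^r/m$. By Hoeffding's inequality, with probability at least $1-Ne^{-b/8}\ge1-\delta$, every $l$ has a strict majority of good blocks. We work on this event.

When $V>0$, Hölder's inequality gives
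$$\Gamma_A(*,l)\le\|g_*-f\|_A+\min\{V,\ V^{1-r}|P_A[w\varepsilon]|\}.\tag{9}$$
Consider a good block. If $r\le2$, then $P_A[w^2]\le V^{2r-2}$, so the minimum is at most $C\sigma\sqrt x$. If $r>2$, then $P_A[w^2]\le(2M)^{r-2}V^r$. With $H=C\sigma M^{r/2-1}\sqrt x$, the minimum is then at most $\min\{V,HV^{1-r/2}\}\le H^{2/r}$. In both cases,
$$\Gamma_A(*,l)\le R:=C(\|g_*-f\|_r+\Delta).$$

The criterion (3) is thus at most $R$ at $*$, and hence also at $\hat k$. So $\Gamma_A(\hat k,*)\le R$ on a strict majority of blocks, one of which is good for $\hat k$. On that block, (8) gives $\|g_{\hat k}-g_*\|_A\le2R$. Condition 3 and the triangle inequality prove the first claim.

For sub-exponential noise take a single block. By Bernstein's inequality and a union bound, with probability at least $1-\delta$, for every $l$,
$$\|g_*-f\|_A^r\le2\|g_*-f\|_r^r+CM^rx,\qquad\|v\|_r^r\le2V^r+CM^rx,$$
$$|P_A[w\varepsilon]|\le C\nu\big(\sqrt{xP_A[w^2]}+M^{r-1}x\big).$$
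The new contribution to the minimum in (9) is
$$\min\{V,\ C\nu M^{r-1}xV^{1-r}\}\lesssim(\nu M^{r-1}x)^{1/r}.$$
If $\nu\le M$, the right side is at most $Mx^{1/r}$. If $\nu>M$, it is at most $M^{1-2/\bar r}(\nu^2x)^{1/\bar r}$, since $x\le1$. The rest of the argument is unchanged. ∎

## C Proof of Theorem 3

**Part (a).** We argue for any sample size $n\ge2$. With $C_1$ from Lemma 2, let
$$u=\max\Big\{B^{\frac d{2s+d}}(\tau^2/n)^{\frac s{2s+d}},\ B(C_1/n)^{\frac sd},\ \tau\sqrt{L/n},\ M/n\Big\}.$$
This does not depend on $r$. Since $M\wedge y\le M^{1-2/\bar r}y^{2/\bar r}$ for $y\ge0$, we have
$$u\wedge M\lesssim\rho_n(B,\tau)+\Delta_r(B,\tau,L/n).$$
If $u>M$, the trivial bound $2M$ suffices. Otherwise Lemma 2 gives $K(h)\le C_1(B/h)^{d/s}$ for all $h\in\mathcal H$ with $h\ge u$, and we apply Corollary 1.

By the choice of $u$, we have $B^{d/s}/n\lesssim u^{d/s}$ and $\tau^2B^{d/s}/n\le u^{2+d/s}$. Summing geometric series over $u\le h\le M\le B$ gives
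$$\frac1n\sum_hh^rK(h)\lesssim\begin{cases}u^r,&r<d/s,\\ JB^r/n,&r=d/s,\\ B^r/n,&r>d/s,\end{cases}$$
and
$$\frac{\tau^2}n\sum_h(h^{r-2}\vee u^{r-2})K(h)\lesssim\begin{cases}u^r,&r<2+d/s,\\ J\tau^2B^{r-2}/n,&r=2+d/s,\\ \tau^2B^{r-2}/n,&r>2+d/s.\end{cases}$$
The term $\Lambda(M)L/n$ is at most $B^rL/n+u^r$ if $r\le2$, and at most $(B^r+\tau^2B^{r-2})L/n$ if $r>2$. Taking $r$-th roots proves (a), including the critical cases.

**Parts (b) and (c).** We show that the list of Algorithm 2 contains a good candidate. If $\|f\|_\infty\le M2^{-J}$, the zero function has error at most $M/n$. Otherwise choose $M'$ in the grid with $\|f\|_\infty\le M'\le2\|f\|_\infty$. There are three cases.

- If $\sigma\ge M'2^J$, the zero function has error at most $M'\le M\wedge(\sigma/\sqrt n)\le\Delta_r(M,\sigma,1/n)$.
- If $\sigma\le M'2^{-J}$, the candidate with $\tau=M'2^{-J}$ equals $\bar F_{M',\sigma}$. Indeed, Algorithm 1 uses $\tau$ only through the numbers $h\vee\tau$.
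- Otherwise the grid contains some $\tau\in[\sigma,2\sigma]$.

In the last two cases, apply (a) with $M'$, radius $2\|f\|_{\mathcal B}$ and level $\delta/2$. In all cases, with probability at least $1-\delta/2$, some candidate has error
$$\lesssim\rho_T(\|f\|_{\mathcal B},\sigma)+\Delta_r(B,\sigma,L/T),$$
with $L+\log T$ in place of $L$ for critical $r$. Given the first half of the sample, the $N=O(\log^2T)$ candidates are fixed and bounded by $M$. The two statements of Theorem 2 now give (b) and (c). ∎

## D Proof of Theorem 4

We use the standard hypercube and two-point reductions (Tsybakov, 2009, Chapter 2). It suffices to obtain separately the minimum of $B$ and each of the four terms in $\rho_T+\Delta_r$.

For $k\ge1$, take $k$ wavelets with disjoint supports in $(0,1)^d$, at a level $j$ with $2^{jd}\asymp k$. After normalization, we obtain functions $\varphi_1,\dots,\varphi_k$ and points $x_0,\dots,x_k$ with $\varphi_i(x_l)=\mathbf 1\{i=l\}$. For a constant $c_0\le1/2$ and all choices of signs,
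$$\Big\|\sum_i\pm\varphi_i\Big\|_{\mathcal B}\le k^{s/d}/c_0.$$

**The terms of $\rho_T$.** Let $P$ be uniform on $x_1,\dots,x_k$. Let $h=c_0Bk^{-s/d}$ and $f=h\sum_i\xi_i\varphi_i$, with independent uniform signs $\xi_i$. Flipping one sign changes the law of the sample by at most $1/2$ in total variation, for each of the following choices.

- Take $k=2T$. A given point is then sampled with probability at most $1/2$.
- If $\sigma>0$, take $k=\lceil(B^2T/\sigma^2)^{d/(2s+d)}\rceil$. The Kullback–Leibler divergence is $2Th^2/(k\sigma^2)\le1/2$, and Pinsker's inequality applies.

The sign of $\hat f(x_i)$ is therefore wrong with probability at least $1/4$. Hence, with probability at least $1/7>\delta$, at least $k/8$ signs are wrong, and then $\|\hat f-f\|_r\ge h/8$. This holds on average over the signs, so it holds for some fixed choice. The two values of $k$ give the two terms.

**The terms of $\Delta_r$.** Take $k=1$ and $f=\pm h\varphi_1$ with $h\le c_0B$. Let $P$ put mass $v$ on $x_1$ and mass $1-v$ on $x_0$. A wrong sign at $x_1$ costs at least $hv^{1/r}$.

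First let $h=c_0B$ and $v=\min\{1/2,L/(4T)\}$. The point $x_1$ is never sampled with probability $(1-v)^T\ge e^{-L/2}$. Under one of the two hypotheses, the sign is therefore wrong with probability at least $e^{-L/2}/2>\delta$. This gives the term $B(L/T)^{1/r}$.

Next let $\sigma>0$ and $y=\sigma^2L/(8T)$. If $vh^2\le y$, the divergence between the two hypotheses is $2Tvh^2/\sigma^2\le L/4$. By the Bretagnolle–Huber inequality, one of the two error probabilities is at least $e^{-L/4}/4>\delta$. For $r\le2$, take $v=1$ and $h=(c_0B)\wedge\sqrt y$. For $r>2$, take $h=c_0B$ and $v=1\wedge(y/h^2)$. This gives the remaining term. ∎

## E Proof of Theorem 5

Write $B=\|f\|_{\mathcal B}$, $p'=p\wedge r$ and $s'=s-d(1/p-1/r)_+>0$. By (4),
$$\|e\|_{p',j}\lesssim B2^{-js},\qquad\|e\|_{r,j}\lesssim B2^{-js'}.$$
We first construct an estimator from $n$ observations whose $L^r(dx)$ error is, with probability at least $7/8$,
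$$\lesssim B^{\frac d{2s+d}}(\sigma^2/n)^{\frac s{2s+d}}+Bn^{-s'/d}.\tag{10}$$
All constants used in the construction depend only on $d,S,\kappa,a$. If $n$ is below a large constant of this kind, we return zero, and (10) holds.

**Step 1: Local fits.** Choose disjoint cubes $U_0,\dots,U_D\subset(0,1)^d$ of equal volume $u_0$ such that interpolation by $\mathcal P$ at any points $x_i\in U_i$, $1\le i\le D$, is well defined and uniformly bounded. Small cubes around a unisolvent set have this property. Let $U_{I,i}$ be their copies in a dyadic cube $I$.

Put $n_j=\lfloor\kappa u_0n2^{-jd}/2\rfloor$. Call $I\in\mathcal D_j$ *full* if each $U_{I,i}$, $0\le i\le D$, contains at least $n_j$ design points. Chernoff's bound gives
$$\mathbb P(I\text{ is not full})\le(D+1)e^{-n_j/4}.\tag{11}$$
In this appendix, $J$ is the largest $j$ with $n_j\ge b_0$, where $b_0\ge2a+1$ is a large constant. Thus $2^{Jd}\asymp n$, and $n_j\ge b_02^{(J-j)d}$ for $j\le J$.

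In a full cube of level $j\le J$, the first $n_j$ observations in each of $U_{I,1},\dots,U_{I,D}$ form $n_j$ disjoint $D$-tuples. Interpolate the responses on each tuple. Average the interpolants within $2a+1$ groups of nearly equal size, and let $\hat Q_I$ be the coefficientwise median of these averages in local coordinates.

Let $Z_I$ be the same statistic computed from the $\varepsilon_t$, with $Z_I=0$ if $I$ is not full. Interpolation reproduces $Q_I^*$. The median commutes with translations and is 1-Lipschitz for the maximum norm. Hence, for full $I$,
$$|\hat Q_I-Z_I-Q_I^*|_I\lesssim e_I.\tag{12}$$

Put $\sigma_j=\sigma\sqrt{2^{jd}/n}$ and condition on the design. The group averages of the noise are independent and centered, and their coefficients have variance at most $C\sigma_j^2$. A median exceeds a threshold in absolute value only if $a+1$ of the averages do. Therefore $\mathbb P(|Z_I|_I>t\sigma_j)\le Ct^{-2a-2}$, and $\mathbb E|Z_I|_I^{2a}\le C\sigma_j^{2a}$.

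Within a level the $Z_I$ are conditionally independent. So $\|Z\|_{a,j}^a$ has mean at most $C\sigma_j^a$ and variance at most $C2^{-jd}\sigma_j^{2a}$. By Chebyshev's inequality and a union bound, with probability at least $0.99$,
$$\|Z\|_{a,j}\le C\sigma_j\quad\text{for all }j\le J.\tag{13}$$

**Step 2: The noise level.** For a full $I\in\mathcal D_J$, let $R_I$ be the absolute residual of the first interpolant at the first observation in $U_{I,0}$. Set $R_I=0$ for the other cubes, and let
$$\hat\sigma=8\kappa^{-1}2^{-Jd}\sum_{I\in\mathcal D_J}R_I.$$
Given the design, the $R_I$ are independent, with variance at most $C\sigma^2$ and mean at most $C(\sigma+e_I)$. For full $I$, the mean is at least $\kappa\sigma/2$. Indeed, the noise $\varepsilon$ of the observation in $U_{I,0}$ is conditionally independent of the interpolant, and for every real $y$,
$$\mathbb E|\varepsilon+y|\ge\max\{|y|,\ \mathbb E|\varepsilon|-|y|\}\ge\kappa\sigma/2.$$
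By (11) and Markov's inequality, at least half of the cubes of $\mathcal D_J$ are full with probability at least $0.99$. We apply Chebyshev's inequality for the lower bound on $\hat\sigma$, using that $n$ is large, and Markov's inequality for the upper bound. With probability at least $0.97$,
$$\sigma\le\hat\sigma\lesssim\sigma+\|e\|_{1,J}\lesssim\sigma+Bn^{-s/d}.\tag{14}$$

**Step 3: Thresholding.** Call a cube of level at most $J$ *active* if it and all its ancestors are full. For active $I$, put
$$y_I=\hat Q_I-\hat Q_{I'},\qquad z_I=Z_I-Z_{I'},\qquad\theta_I=y_I-z_I,$$
omitting the parent terms at the root. Set all three to zero on inactive cubes. By (12), $|\theta_I|_I\lesssim e_{I'}$ below the root, and $|\theta_I|_I\lesssim B$ at the root. Hence $\|\theta\|_{p',j}\lesssim B2^{-js}$. On the events (13) and (14), for a suitable constant $C_2$,
$$\|z\|_{a,j}\le\tau_j:=C_2\hat\sigma\sqrt{2^{jd}/n}.$$

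Apply the rule of Lemma 4 at each level, with $\tau=\tau_j$. The estimator is $\sum_{j\le J}\sum_{I\in\mathcal D_j}\hat y_I\mathbf 1_I$.

Condition (5) implies $r\le a$. Set $\vartheta=1$ if $r\le p$, and $\vartheta=(1/r-1/a)/(1/p-1/a)$ otherwise. In both cases (5) gives $\vartheta>d/(2s+d)$, that is, $\vartheta s>(1-\vartheta)d/2$. Lemma 4 and Hölder's inequality give
$$\|\hat y-\theta\|_{r,j}\lesssim\min\{\tau_j,\ \tau_j^{1-\vartheta}(B2^{-js})^\vartheta\}.$$
The first expression increases geometrically in $j$, and the second decreases geometrically. They meet where $\tau_j=B2^{-js}$. Therefore
$$\Big\|\sum_I(\hat y_I-\theta_I)\mathbf 1_I\Big\|_{L^r(dx)}\le\sum_{j\le J}\|\hat y-\theta\|_{r,j}\lesssim B^{\frac d{2s+d}}(\hat\sigma^2/n)^{\frac s{2s+d}}.$$
By (14), this is within the bound (10).

**Step 4: Approximation.** The root is full with probability at least $0.99$. On this event, $\sum_I\theta_I\mathbf 1_I$ telescopes at each $x$ to $\hat Q_{I(x)}-Z_{I(x)}$, where $I(x)$ is the smallest active cube containing $x$. By (12), its error at $x$ is at most $Ce_{I(x)}$.

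The cube $I(x)$ either has level $J$ or has a child that is not full. By (11), the expectation of $\int e_{I(x)}^r\,dx$ on this event is at most
$$\|e\|_{r,J}^r+C\sum_{j<J}\|e\|_{r,j}^r\exp\big(-b_02^{(J-j-1)d}/4\big)\lesssim B^r2^{-Js'r}.$$
By Markov's inequality, the approximation error is at most $CBn^{-s'/d}$ outside a further event of probability $0.01$. The failure probabilities sum to less than $1/8$, which proves (10).

**Step 5: Confidence.** Run this estimator on $k=\lceil32L\rceil$ disjoint samples of size $n=\lfloor T/k\rfloor$, and let $\tilde f$ be the pointwise median of the results $\tilde f_1,\dots,\tilde f_k$. If $n=0$, then $\tilde f=0$ already satisfies the theorem. Otherwise, by Hoeffding's inequality, with probability at least $1-\delta$ a set $G$ of at least $3k/4$ runs satisfies (10). At each point, at least $k/4$ runs in $G$ err by at least as much as the median. Hence
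$$|\tilde f-f|^r\le\frac4k\sum_{i\in G}|\tilde f_i-f|^r.$$
Integrating, and using $n\asymp T/L$, completes the proof. ∎

## F Technical lemmas

**Lemma 1 (Local approximation).** *Inequality (4) holds for all $j\ge0$.*

*Proof.* Let $B=\|f\|_{\mathcal B}$. Take an extension of norm at most $2B$, and let $f_l$ be its level-$l$ part, with the scaling part included in level zero. The amplitudes $b_{l,k}=2^{ld/2}|\beta_{l,k}|$ satisfy $\|b_l\|_{\ell^p}\lesssim B2^{-l(s-d/p)}$. The supports at a given level have bounded overlap. For $I\in\mathcal D_j$, we approximate $f_l$ by its Taylor polynomial if $l\le j$, and by zero if $l>j$. This gives
$$e_I(f_l)\lesssim\min\{1,2^{(l-j)S}\}\max\{b_{l,k}:\operatorname{supp}\psi_{l,k}\cap I\ne\emptyset\}.$$
Each support meets $O(2^{(j-l)_+d})$ cubes of $\mathcal D_j$. Therefore
$$\|e(f_l)\|_{p,j}\lesssim B2^{-js}\times\begin{cases}2^{-(j-l)(S-s)},&l\le j,\\2^{-(l-j)(s-d/p)},&l>j.\end{cases}$$
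Since $e_I$ is subadditive, summing over $l$ proves the claim. ∎

**Lemma 2 (Code length).** *There is a constant $C_1$ with the following property. If $\|f\|_\infty\le M\le B$, $\|f\|_{\mathcal B}\le B$, $h\in\mathcal H$ and $C_1(B/h)^{d/s}\le n$, then the tree prior satisfies $K(h)\le C_1(B/h)^{d/s}$.*

*Proof.* We may take $p$ finite in (4), since the normalized norms increase with $p$. As $sp>d$, for every $v>0$,
$$N(v):=\#\{I:e_I>v\}\le\sum_{j\ge0}2^{jd}\min\{1,(CB2^{-js}/v)^p\}\lesssim(B/v)^{d/s}.$$
Since $e_I\le e_{I'}$, the cubes with $e_I>h/2$ are the internal nodes of a tree. Its depth is at most $N(h/2)$, which is at most $n$ if $C_1$ is large. Label each node by $Q_I=[Q_I^*]_I$. These labels are admissible because $\sup_I|Q_I^*|\le2M$. On every leaf the error is at most $h$.

At the root, $|z_I|_1\lesssim B/h$. At the other nodes, $|z_I|_1\lesssim1+e_{I'}/h$, because $Q_I^*$ and $Q_{I'}^*$ are both within $e_{I'}$ of $f$ on $I$. Thus
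$$K(h)\lesssim1+\log\frac Bh+\sum_{e_I>h/2}\Big(1+\log_2\frac{2e_I}h\Big)\lesssim1+\log\frac Bh+\sum_{k\ge0}N(2^{k-1}h)\lesssim\Big(\frac Bh\Big)^{d/s}.\qquad∎$$

**Lemma 3 (Exponential inequality across scales).** *Let $y_1,\dots,y_k>0$ satisfy $y_{i+1}\ge2y_i$. Let $v_i\in[0,1]$ and $|\zeta_i|\le\min\{1,2y_i\}$. Put $Z=\sum_iv_i\zeta_i$ and $V=\sum_iv_iy_i^2$. Then, for $0\le\lambda\le1$,*
$$e^{-\lambda Z}\le1-\lambda Z+e^6\lambda^2V.$$

*Proof.* If $V=0$, then $Z=0$. Assume $V>0$. The indices with $y_i>\sqrt V$ contribute at most $\min\{1,2\sqrt V\}$ to $|Z|$. The others contribute at most $\sum_{y_i\le\sqrt V}2y_i\le4\sqrt V$. If $V>1$, splitting them at $y_i=1$ also bounds their contribution by $5+\log_2\sqrt V$.

Hence $|Z|\le6\sqrt V$ if $V\le1$, and $|Z|\le6+\log V$ if $V>1$. In both cases $e^{|Z|}-1-|Z|\le e^6V$. The power series gives $e^{-\lambda Z}-1+\lambda Z\le\lambda^2(e^{|Z|}-1-|Z|)$, which completes the proof. ∎

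**Lemma 4 (Thresholding by discrepancy).** *Fix a level $j$ and omit it from the notation. Let $y=\theta+z$ with $\|z\|_a\le\tau$. If $\|y\|_a\le2\tau$, set $\hat y=0$. Otherwise choose $\lambda\ge0$ with $\|\,|y|\wedge\lambda\|_a=2\tau$, and set $\hat y_I=(1-\lambda/|y_I|)_+y_I$, with $\hat y_I=0$ if $y_I=0$. Then*
$$\|\hat y-\theta\|_a\le3\tau,\qquad\|\hat y-\theta\|_p\le3\|\theta\|_p\quad\text{for all }1\le p\le a.$$

*Proof.* The first bound follows from $\|\hat y-y\|_a\le2\tau$. The second is immediate if $\hat y=0$ or $\tau=0$. Otherwise $\lambda>0$. Since $|y|\wedge\lambda\le(|\theta|\wedge\lambda)+|z|$,
$$\tau^a\le\|\,|\theta|\wedge\lambda\|_a^a\le\lambda^{a-p}\|\theta\|_p^p.$$
Consequently,
$$\|(|z|-\lambda)_+\|_p^p\le\lambda^{p-a}\tau^a\le\|\theta\|_p^p.$$
As $|\hat y|\le|\theta|+(|z|-\lambda)_+$, we get $\|\hat y\|_p\le2\|\theta\|_p$, and the second bound follows. ∎
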